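\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}

\title{A logic of quantum measurements\\ that is complete for Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Lehmann's sequent calculus for quantum measurements to a calculus that is sound and complete for Hilbert spaces. Four rules are added. They describe an auxiliary system of finite dimension, an ancilla, whose measurement does not disturb the system under study. Every ortholattice identity $t=0$ of length $\ell$ that holds in all Hilbert spaces can be proved with an ancilla of dimension $6\ell+12$, and linear growth of this dimension is necessary. Adding the modular law gives exactly the logic of finite-dimensional Hilbert spaces. As an application, the projections of any Rickart C$^*$-algebra satisfy all the identities of Hilbert spaces.
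\end{abstract}

\section{Introduction}

\subsection{Purpose of this paper}
The calculus of Lehmann~\cite{Leh} proves statements of the form: the outcomes $\alpha_1,\dots,\alpha_k$ cannot be obtained in this order. His completeness theorem refers to an abstract class of structures, the O-spaces. His first open question is whether the calculus is complete for Hilbert spaces.

It is not, and we show that a single principle is missing: next to any system one may place an independent quantum system of finite dimension $N$. We call this second system an \emph{ancilla}, and we write $\mathcal R_N$ for the calculus obtained by adding four rules that describe it. Propositions about the ancilla may occur in a derivation, but not in the sequent to be proved. We obtain three results.
\begin{itemize}
\item A sequent is valid in all Hilbert spaces iff it is derivable in some $\mathcal R_N$. If it expresses an identity $t=0$ with $\ell$ occurrences of variables, $N=6\ell+12$ suffices (Theorem~\ref{the:complete}).
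\item With the modular law added, the same holds for the class of finite-dimensional Hilbert spaces (Theorem~\ref{the:complete}).
\item In both cases the bound on $N$ is optimal up to a constant factor (Theorem~\ref{the:lower}).
\end{itemize}
Along the way we note that one of the ten rules of~\cite{Leh} is unsound as stated. It is not needed.

\subsection{Background}
The logic of closed subspaces goes back to Birkhoff and von Neumann~\cite{BvN}. Its proof systems, such as those of~\cite{Nis,Kor,Leh,Leh2}, have been matched with orthomodular lattices or with other abstract structures. The identities of orthomodular lattices have recently been shown to be undecidable~\cite{OML}.

Hilbert spaces satisfy further identities: Day's orthoarguesian law, its generalizations~\cite{MP}, and the families of Godowski~\cite{God} and Mayet~\cite{May}. A survey is given in~\cite{HW}. To our knowledge, no proof system has been shown to yield all the identities of Hilbert spaces. Their quasi-identities are undecidable~\cite{Fri}; we treat identities only. For finite-dimensional spaces the identities are decidable by reduction to real algebra~\cite{Her,Har}, and coordinatization gives first-order axioms in each fixed dimension from three upwards (see~\cite{HerNote}). In our calculus, the only added axiom that mentions the system says that it commutes with the ancilla.

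The closest precedent for this use of an ancilla is in the study of contextuality. Yan~\cite{Yan} and Amaral, Terra Cunha and Cabello~\cite{ATC} obtain the quantum bounds on probabilities by applying the exclusivity principle to an experiment together with an independent quantum experiment. Here no probabilities or states are assumed, and the conclusion covers arbitrarily nested connectives.

Several tools in the proof are classical. Moving an element along a diagonal comes from von Neumann's frames~\cite{vN}, and the dilation of contractions from Halmos~\cite{Hal}. Our use of semidefinite matrices is a form of facial reduction~\cite{BW}. Witnessing a term in the modular case by one vector for each occurrence of a variable is as in~\cite{Her}. The lower bound combines Godowski's identities with a theorem of Pfister~\cite{Pfi}.

\subsection{Plan of this paper}
Section~\ref{sec:anc} defines lattices with an ancilla. Section~\ref{sec:prop} shows that matrices act on the free such lattice, although no linear structure on the system was assumed. Section~\ref{sec:hilbert} uses this action to build subspaces of a Hilbert space, and proves the algebraic form of the results. Section~\ref{sec:lang} recalls sequents and their meaning. Section~\ref{sec:rules} gives the calculus and its completeness theorem. Section~\ref{sec:future} lists open questions.

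\section{Lattices with an ancilla}\label{sec:anc}

\subsection{First concepts}
Meet and join are written $\sqcap$ and $\sqcup$, since $\wedge$ and $\vee$ are reserved for Lehmann's connectives. Unlike in~\cite{Leh}, $\otimes$ and $\oplus$ denote tensor product and direct sum. In an orthomodular lattice, $x\perp y$ means $x\le y^\perp$, and the Sasaki projection on $b$ is
\[
\varphi_b(x)=b\sqcap(x\sqcup b^\perp).
\]
We use the following standard facts~\cite{Kal}.
\begin{description}
\item[F1] $\varphi_b(x)\perp y$ iff $x\perp\varphi_b(y)$, so $\varphi_b$ preserves joins. One has $\varphi_b(x)=x$ if $x\le b$, and $\varphi_b(x)=0$ iff $x\perp b$. Also $x\le\varphi_b(x)\sqcup\varphi_{b^\perp}(x)$.
\item[F2] The elements $a$ and $b$ \emph{commute} iff $\varphi_b(a)\le a$. This relation is symmetric and holds for comparable elements. It implies $\varphi_b(a)=a\sqcap b$ and $\varphi_a\varphi_b=\varphi_b\varphi_a=\varphi_{a\sqcap b}$. If $a$ commutes with $b_1,\dots,b_k$, then $a\sqcap\bigsqcup_i b_i=\bigsqcup_i(a\sqcap b_i)$.
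\item[F3] The interval $[0,z]$ is orthomodular, with complement $x^\perp\sqcap z$. The elements commuting with $z$ form a subalgebra, on which $x\mapsto x\sqcap z$ is a homomorphism to $[0,z]$.
\end{description}

A \emph{term} is built by $\sqcap$ and $\sqcup$ from variables $\sigma$ and their complements $\sigma^\perp$. Its \emph{length} is the number of occurrences of variables. In orthomodular lattices every identity can be put in the form $t=0$, because $a=b$ iff $(a\sqcup b)\sqcap(a\sqcap b)^\perp=0$. A term \emph{vanishes} in a Hilbert space if its value is $0$ under every assignment of closed subspaces. Hilbert spaces may be taken real throughout or complex throughout.

\subsection{Ancillas}
Let $\K$ be the field of real algebraic numbers. It is real closed and its arithmetic is effective. Let $L(\K^N)$ be the ortholattice of subspaces of $\K^N$, for the usual scalar product.

\begin{definition}
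Let $N\ge1$. An \emph{$N$-ancilla} in an orthomodular lattice $L$ is an ortholattice homomorphism $E\mapsto[E]$ from $L(\K^N)$ to $L$. An element of $L$ is \emph{independent} if it commutes with every $[E]$.

A term is \emph{$N$-null} if its value is $0$ under every assignment of independent elements, in every orthomodular lattice with an $N$-ancilla. It is \emph{modularly $N$-null} if this holds in every such lattice that is modular.
\end{definition}

\subsection{Examples}

\subsubsection{Hilbert spaces}\label{sec:exH}
Let $\HH$ be a Hilbert space. The closed subspaces of $\HH^N=\HH\otimes\RR^N$ carry the ancilla $[E]=\HH\otimes\RR E$. The map $A\mapsto A^N$ embeds the closed subspaces of $\HH$ as independent elements. Hence an $N$-null term vanishes in every Hilbert space, and a modularly $N$-null term vanishes in every finite-dimensional one.

\subsubsection{Anisotropic spaces}\label{sec:exF}
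Let $F\supseteq\K$ be a field in which a sum of $dN$ squares is zero only if all its terms are. The subspaces of $F^d\otimes F^N$ form a modular ortholattice. The same formulas give an $N$-ancilla and embed $L(F^d)$ as independent elements.

\subsubsection{Rickart $*$-algebras}\label{sec:exR}
The projections of a Rickart $*$-ring form an orthomodular lattice, in which $X(p\sqcup q)=0$ iff $Xp=Xq=0$~\cite{Ber}. Let $A$ be a unital real $*$-algebra such that $A$ and its ring of $N\times N$ matrices are Rickart $*$-rings. Let $[E]$ be the matrix of the orthogonal projection on $E$. By the description of joins just given, this is an $N$-ancilla, and $p\mapsto\diag(p,\dots,p)$ embeds the projections of $A$ as independent elements.

\section{Properties of the free lattice with an ancilla}\label{sec:prop}
Fix $\ell\ge1$, put $r=\ell+2$ and let $N\ge6r$. Let $M$ be the orthomodular lattice presented by the generators $\sigma$ and $[E]$, with relations saying that $E\mapsto[E]$ is an $N$-ancilla and that each $\sigma$ is independent. In the \emph{modular case}, $M$ is instead the modular ortholattice with this presentation. A term is $N$-null, or modularly $N$-null, iff its value at the generators of the corresponding $M$ is $0$. The two cases are treated together, and we write $E$ for $[E]$.

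The presentation is invariant under the orthogonal group of $\K^N$. Each orthogonal map $U$ therefore acts on $M$ by an automorphism $x\mapsto U\cdot x$ that fixes every $\sigma$ and sends $E$ to $UE$.

Identify $\K^m$ with the span of the first $m$ basis vectors, and put $W=\K^{2r}$. Let $M(W)$ be the subalgebra of $[0,W]$ generated by the elements $\sigma\sqcap W$ and the subspaces of $W$.

\subsection{Moving elements by isometries}
Every isometry defined on a subspace of $\K^N$ extends to an orthogonal map. The first lemma shows that the choice of the extension does not matter.

\begin{lemma}\label{lem:move}
Let $x\in M(W)$ and let $E\subseteq W$ be a subspace with $x\le E$.
\begin{enumerate}
\item The element $U\cdot x$ depends only on the restriction $V$ of $U$ to $E$. We denote it by $V*x$.
\item If $V_0,V_1\colon E\to\K^N$ are isometries with orthogonal ranges and $\lambda^2+\mu^2=1$, then
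\[
(\lambda V_0+\mu V_1)*x\ \le\ (V_0*x)\sqcup(V_1*x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $E=W$. Write $x$ as the value in $[0,W]$ of an ortholattice expression $\tau$ at arguments $\sigma_i\sqcap W$ and $E_j\subseteq W$. Then $U\cdot x$ is the value of $\tau$ in $[0,UW]$ at $\sigma_i\sqcap UW$ and $UE_j$. This proves item~1 for $E=W$.

Let $V_0,V_1$ be isometries on $W$ with orthogonal ranges, and put $Z=V_0W+V_1W$. Let $X$ be the value of $\tau$ in $[0,Z]$ at $\sigma_i\sqcap Z$ and $V_0E_j+V_1E_j$. For $V=\lambda V_0+\mu V_1$, these arguments commute with $VW$, and their meets with $VW$ are $\sigma_i\sqcap VW$ and $VE_j$. By F3,
\begin{equation}\label{eq:X}
X\text{ commutes with }VW\quad\text{and}\quad X\sqcap VW=V*x .
\end{equation}
The cases $V=V_0$ and $V=V_1$, with F2, give $X=(V_0*x)\sqcup(V_1*x)$. This proves item~2 for $E=W$. We turn to general $E$.
\begin{enumerate}
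\item Let $U$ and $U'$ agree on $E$. Since $N\ge3\dim W$, there is an isometry $V_0$ on $W$ whose range is orthogonal to both $UW$ and $U'W$. Let $V_1$ be the restriction of $U$ to $W$, and form $X$ as above. Put $G=(V_0+V_1)E$.

The element $X$ lies below $V_0E+V_1E$, so it commutes with that subspace. By~(\ref{eq:X}) and F3 it commutes with $V_0E$, $V_1E$ and $G$, and $\varphi_X(V_iE)=V_i*x$. In $L(\K^N)$ we have $\varphi_{V_1E}\varphi_G(V_0E)=V_1E$. By F2,
\[
\varphi_{V_1E}\varphi_G(V_0*x)
=\varphi_X\varphi_{V_1E}\varphi_G(V_0E)
=\varphi_X(V_1E)=U\cdot x .
\]
The left-hand side is unchanged when $U$ is replaced by $U'$.
\item Extend $V_0$ and $V_1$ to isometries on $W$ with orthogonal ranges, and apply the case $E=W$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The action of matrices}
For $0\le m\le r$ let
\[
M_m=\{x\in M(W)\mid x\le\K^m\}.
\]
This is an orthomodular lattice with top element $\K^m$. It will play the role of the closed subspaces of $\HH^m$, and the element $Cx$ defined below that of the closure of the image of $x$ under $C$. In this section matrices have entries in $\K$ and at most $r$ rows and columns. Empty matrices are allowed.

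\begin{lemma}\label{lem:act}
To each $n\times m$ matrix $C$ one can attach a map $x\mapsto Cx$ from $M_m$ to $M_n$ such that:
\begin{enumerate}
\item $Cx\perp y$ iff $x\perp C\T y$, and the map preserves finite joins;
\item $1x=x$, $0x=0$ and $B(Cx)=(BC)x$;
\item $(C+D)x\le Cx\sqcup Dx$, and $(\lambda C)x=Cx$ for $\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first contractions, that is, matrices $C$ with $1-C\T C$ positive semidefinite. A \emph{dilation} of $C$ is a pair of isometries $V\colon\K^m\to\K^N$ and $V'\colon\K^n\to\K^N$ with $(V')\T V=C$. The \emph{standard} dilation consists of
\[
V_Cu=\bigl(Cu,\ (1-C\T C)^{1/2}u\bigr)\in\K^{n+m}\subseteq W
\]
and the inclusion of $\K^n$. Define $Cx=\varphi_{\K^n}(V_C*x)$. This lies in $M_n$, because $V_C$ extends to an orthogonal map that preserves $W$.

The columns of any two dilations of $C$ have the same Gram matrix, so the two dilations differ by an orthogonal map. By F1 and Lemma~\ref{lem:move}, for \emph{every} dilation and every $y\in M_n$,
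\begin{equation}\label{eq:dil}
Cx\perp y\quad\text{iff}\quad V*x\perp V'*y .
\end{equation}
Note that an element of $M_n$ is determined by the elements of $M_n$ orthogonal to it.
\begin{enumerate}
\item The pair $(V',V)$ is a dilation of $C\T$. This gives the equivalence, and the equivalence implies preservation of joins.
\item The first two claims follow from~(\ref{eq:dil}). Let $B$ be a $p\times n$ contraction. Work in $\K^n\oplus\K^m\oplus\K^p\subseteq\K^N$ and put
\[
V'w=\bigl(B\T w,\ 0,\ (1-BB\T)^{1/2}w\bigr).
\]
Then $(V_C,V')$ is a dilation of $BC$, and the inclusion of $\K^n$ together with $V'$ is a dilation of $B$. Let $E$ be the sum of the first two summands and $E'$ the sum of the first and third. They commute and meet in $\K^n$. As $V_C*x\le E$, F2 gives $\varphi_{E'}(V_C*x)=Cx$. For $z\in M_p$ we have $V'*z\le E'$, and so
\[
(BC)x\perp z\iff V_C*x\perp V'*z\iff Cx\perp V'*z\iff B(Cx)\perp z .
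\]
\item Choose a dilation $(V_0,V_0')$ of $C$ inside $W$ and a dilation $(V_1,V_1')$ of $D$ inside $W^\perp$. If $y$ is orthogonal to $Cx$ and $Dx$, then
\[
(V_0*x)\sqcup(V_1*x)\ \perp\ (V_0'*y)\sqcup(V_1'*y).
\]
For unit vectors $(\lambda,\mu)$ and $(\lambda',\mu')$, the pair $(\lambda V_0+\mu V_1,\ \lambda'V_0'+\mu'V_1')$ is a dilation of $\lambda\lambda'C+\mu\mu'D$. Lemma~\ref{lem:move}, item~2, and~(\ref{eq:dil}) give
\[
(\lambda\lambda'C+\mu\mu'D)x\le Cx\sqcup Dx .
\]
In particular $\bigl(\frac12(C+D)\bigr)x\le Cx\sqcup Dx$, and $(\lambda1)x\le x$ for $|\lambda|\le1$.

Let $0<|\lambda|\le1$ and $x'=x\sqcap((\lambda1)x)^\perp$. Then $(\lambda1)x'\perp x$ by item~1, while $(\lambda1)x'\le x'\le x$. So $(\lambda1)x'=0$, and $x'$ is orthogonal to $(\lambda1)\K^m$. The latter equals $\K^m$, by direct computation in $L(\K^N)$. Hence $x'=0$, and orthomodularity gives $(\lambda1)x=x$.
\end{enumerate}
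For an arbitrary matrix put $Cx=(\varepsilon C)x$, where $\varepsilon>0$ is small enough that $\varepsilon C$ is a contraction. By what was just proved, this does not depend on $\varepsilon$, and all the claims carry over.
\end{proof}

It follows that $(C-D)x=0$ implies $Cx=Dx$, and that $Cx=0$ iff every row of $C$ sends $x$ to $0$. We write $\iota_0,\iota_1$ for the injections into a direct sum, $\pi_0,\pi_1$ for their transposes, and $x\oplus y=\iota_0x\sqcup\iota_1y$.

For $x\in M_m$ and $y\in M_n$ let
\[
\Rel(x,y)=\{C\mid Cx\perp y\}.
\]
By Lemma~\ref{lem:act} this is a linear space of $n\times m$ matrices, and its transpose is $\Rel(y,x)$. It can only grow when $x$ or $y$ decreases. Moreover
\begin{equation}\label{eq:rel}
C\in\Rel(Ax,By)\quad\text{iff}\quad B\T CA\in\Rel(x,y).
\end{equation}

\begin{definition}
Let $x\in M_m$.
\begin{itemize}
\item The element $x$ is \emph{full} if $Cx=0$ implies $C=0$.
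\item A matrix $T$ is \emph{tight} on $x$ if $T\T T-Q\in\Rel(x,x)$ for some positive definite $Q$.
\item A surjective matrix $g$ is \emph{saturated} on $x$ if every positive semidefinite matrix of the form $C+g\T Bg$, with $C\in\Rel(x,x)$ and $B$ symmetric, vanishes on $\ker g$.
\end{itemize}
\end{definition}

In a Hilbert space, a tight matrix is bounded below on $x$, so the image of $x$ is closed. Item~3 below is the abstract form of this fact.

\begin{lemma}\label{lem:lift}
Let $x\in M_m$.
\begin{enumerate}
\item There are $k\le m$, a full $x'\in M_k$ and an isometry $V\colon\K^k\to\K^m$ with $Vx'=x$.
\item If $x$ is full, then $0$ is the only positive semidefinite matrix in $\Rel(x,x)$.
\item Let $T$ be an $n\times m$ matrix with $n+m\le r$, and let $y\le Tx$ in $M_n$. If $T$ is tight on $x$, or if $M$ is modular, then $y=Td$ for some $d\le x$ in $M_m$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
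\begin{enumerate}
\item The rows that send $x$ to $0$ form a linear space. Let $V$ be an isometry onto their common kernel, and put $x'=V\T x$. The rows of $1-VV\T$ send $x$ to $0$, so $Vx'=x$. If $Cx'=0$, then the rows of $CV\T$ send $x$ to $0$, so $C=CV\T V=0$.
\item Such a matrix has the form $B\T B$. Then $Bx\perp Bx$, so $Bx=0$ and $B=0$.
\item Suppose $T$ is tight, with $Q=B\T B$ and $B$ invertible. Replacing $x$ by $Bx$ and $T$ by $TB^{-1}$, we may assume $Q=1$. Complements are taken in the relevant $M_k$. In $M_{n+m}$ put
\[
z=(\iota_0+\iota_1T\T)y,\qquad w=\iota_1(x^\perp),\qquad Y=(z\sqcup w)\sqcap w^\perp .
\]
Orthomodularity gives $Y\sqcup w=z\sqcup w$. Applying $\pi_0$ we get $\pi_0Y=y$. Put $d=\pi_1Y$. From $Y\perp w$ we get $d\le x$.

Let $D=\pi_0-T\pi_1$. Then $DY\le y\sqcup Td\le Tx$. On the other hand,
\[
T\T D=(T\T\pi_0-\pi_1)+(1-T\T T)\pi_1 .
\]
The first summand sends $z$ to $0$ and $w$ to $x^\perp$, so it sends $Y$ below $x^\perp$. The second does so too, by tightness and $d\le x$. Therefore $DY\perp Tx$. Hence $DY=0$, and $y=\pi_0Y=T\pi_1Y=Td$.

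Suppose instead that $M$ is modular. Choose $S$ with $TST=T$, and put $w=(1-ST)\K^m$ and $z=Sy\sqcup w$. Since $Sy\le STx\le x\sqcup w$, we have $w\le z\le x\sqcup w$. For $d=z\sqcap x$, modularity gives $d\sqcup w=z$. As $Tw=0$, we get $Td=TSy$. This equals $y$, because $(1-TS)y\le(1-TS)Tx=0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Finite descriptions of terms}
Fix a term $t$ of length at most $\ell$. By a subterm we mean an occurrence of a subterm of $t$. Let $|a|\in M_1$ be the value of the subterm $a$ when each $\sigma$ is assigned $\sigma\sqcap\K^1$.

\begin{lemma}\label{lem:desc}
To each subterm $a$ one can attach a number $n_a$, at most the length of $a$, a full $x_a\in M_{n_a}$ and a row $e_a$ with $e_ax_a=|a|$, so that the following hold.
\begin{enumerate}
\item If $c=a\sqcap b$, there are matrices $p_a,p_b$ with $p_ax_c\le x_a$, $p_bx_c\le x_b$ and $e_ap_a=e_c=e_bp_b$.
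\item If $c=a\sqcup b$, there is a matrix $g$, saturated on the full element $x_a\oplus x_b$, with $x_c=g(x_a\oplus x_b)$ and $e_cg=(e_a\ \ e_b)$. In the modular case one may take $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on subterms. Outside the modular case we also ensure that $e_a$ is tight on $x_a$, with positive definite matrix $Q_a$.

Let $a$ be a variable or a complemented variable. If $|a|\ne0$, take $n_a=1$, $x_a=|a|$ and $e_a=1$. Otherwise take $n_a=0$.

For the induction step put $y=x_a\oplus x_b$. It is full, because a row that sends it to $0$ sends both $\iota_0x_a$ and $\iota_1x_b$ to $0$.
\begin{enumerate}
\item Let $T=\diag(e_a,e_b)$ and $D=(1\ \ 1)\T$. Then
\[
D|c|\le|c|\oplus|c|\le|a|\oplus|b|=Ty .
\]
Outside the modular case $T$ is tight on $y$, with matrix $\diag(Q_a,Q_b)$. Since $2+n_a+n_b\le r$, Lemma~\ref{lem:lift} gives $d\le y$ with $Td=D|c|$. It also gives a full $x_c$ and an isometry $V$ with $Vx_c=d$.

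Put $p_a=\pi_0V$, $p_b=\pi_1V$ and $e_c=e_ap_a$. Then $p_ax_c\le x_a$, $p_bx_c\le x_b$ and $e_cx_c=|c|$. Also $(e_ap_a-e_bp_b)x_c=(1\ \ {-1})D|c|=0$, so $e_ap_a=e_bp_b$ by fullness. Outside the modular case,~(\ref{eq:rel}) shows that $e_c$ is tight, with matrix $\frac12V\T\diag(Q_a,Q_b)V$.

\item Put $f=(e_a\ \ e_b)$, so that $fy=|c|$. In the modular case take $x_c=y$ and $e_c=f$.

Otherwise, let $\mathcal P$ be the set of positive semidefinite matrices in $\Rel(y,y)+\K f\T f$, and choose $Q\in\mathcal P$ of maximal rank. As $\mathcal P$ is closed under sums, every member of $\mathcal P$ vanishes on $\ker Q$. This applies in particular to $f\T f$. Adding a positive multiple of $f\T f$ to $Q$, we may assume
\[
Q-\mu f\T f\in\Rel(y,y)\quad\text{with }\mu>0 .
\]
Write $Q=g\T g$ with $g$ surjective. Since $\ker g\subseteq\ker f$, there is a row $e_c$ with $f=e_cg$. Put $x_c=gy$. It is full, because $y$ is full and $g$ is surjective. By~(\ref{eq:rel}), $1-\mu e_c\T e_c\in\Rel(x_c,x_c)$, so $e_c$ is tight.

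Finally let $S=C+g\T Bg$ be positive semidefinite, with $C\in\Rel(y,y)$ and $B$ symmetric. Choose $\lambda$ with $\lambda1-B$ positive semidefinite. Then
\[
S+g\T(\lambda1-B)g=C+\lambda Q\in\mathcal P .
\]
This matrix vanishes on $\ker g$, and hence so does $S$. Thus $g$ is saturated.\qedhere
\end{enumerate}
\end{proof}

\section{Ancillas and Hilbert spaces}\label{sec:hilbert}

\subsection{Configurations of vectors}
Let $\HH$ be a real separable Hilbert space of infinite dimension. An $n\times m$ matrix maps $\HH^m$ to $\HH^n$ in the usual way. If $G$ is the Gram matrix of the components of $\xi\in\HH^m$, then $\langle C\xi,\xi\rangle=\tr(CG)$ for every $m\times m$ matrix $C$.

\begin{definition}
A \emph{configuration} is a finite list of pairs $(x_j,\xi_j)$, with $x_j\in M_{m_j}$ full and $\xi_j\in\HH^{m_j}$, such that
\[
\langle C\xi_j,\xi_k\rangle=0\quad\text{for all }j,k\text{ and all }C\in\Rel(x_j,x_k).
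\]
The case $j=k$ is included, and the $x_j$ need not be distinct.
\end{definition}

A vector in the join of two closed subspaces is in general only a limit of sums. This is why item~3 below is approximate.

\begin{lemma}\label{lem:conf}\leavevmode
\begin{enumerate}
\item For every full $x$ there is a configuration consisting of one pair $(x,\xi)$, in which the components of $\xi$ are linearly independent.
\item If a configuration contains $(x,\xi)$, and $Bx\le y$ with $y$ full, then appending $(y,B\xi)$ gives a configuration.
\item Let $g$ be saturated on a full $y$, let $(z_1,\zeta_1),\dots,(z_k,\zeta_k),(gy,\xi)$ be a configuration, and let $\varepsilon>0$. Then there is a configuration $(z_1,\zeta_1'),\dots,(z_k,\zeta_k'),(y,\eta)$ with $\|\zeta_j'-\zeta_j\|<\varepsilon$ for all $j$ and $\|g\eta-\xi\|<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a list of full elements $x_j$ attach the space $\mathcal S$ of symmetric block matrices whose $(k,j)$ block lies in $\Rel(x_j,x_k)$. These block matrices may have any size; they do not act on $M$. Vectors $\xi_j$ form a configuration iff the Gram matrix of all their components is orthogonal to $\mathcal S$ for the trace form. Applying Lemma~\ref{lem:lift}, item~2, to the diagonal blocks, we see that
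\begin{itemize}
\item[(a)] $\mathcal S$ contains no nonzero positive semidefinite matrix.
\end{itemize}
Once a basis of $\mathcal S$ is chosen, (a) is a first-order statement with parameters in $\K$. By Tarski's transfer principle for real closed fields, it holds for the real span of $\mathcal S$ as well. The same remark will apply to (b) and (c) below.
\begin{enumerate}
\item Suppose the real space $\mathcal S^\perp$ missed the open cone of positive definite matrices. A separating functional would be a nonzero positive semidefinite matrix in the real span of $\mathcal S$, against (a). So $\mathcal S^\perp$ contains a positive definite matrix. Choose $\xi$ with this Gram matrix.

\item If $C\in\Rel(y,z)$ then $CB\in\Rel(x,z)$, and if $C\in\Rel(y,y)$ then $B\T CB\in\Rel(x,x)$. The remaining conditions follow by transposition.

\item Let $\mathcal S$ and $\mathcal S'$ be the spaces attached to $z_1,\dots,z_k,y$ and to $z_1,\dots,z_k,gy$. Put $h=\diag(1,\dots,1,g)$. For symmetric $B$:
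\begin{itemize}
\item[(b)] $B\in\mathcal S'$ iff $h\T Bh\in\mathcal S$;
\item[(c)] every positive semidefinite $S\in h\T Bh+\mathcal S$ vanishes on $\ker h$.
\end{itemize}
Statement (b) is~(\ref{eq:rel}). For (c), saturation shows that the last diagonal block of $S$ vanishes on $\ker g$. So $u\T Su=0$, and hence $Su=0$, for all $u\in\ker h$.

From now on we work over $\RR$. Let $\mathcal C$ be the cone of positive semidefinite matrices of the size of those in $\mathcal S$. Let $G_0$ be the Gram matrix of the given configuration. We claim that $G_0$ lies in the closure of the convex cone
\[
\{hGh\T\mid G\in\mathcal C\cap\mathcal S^\perp\}.
\]
If not, there is a symmetric $B$ with $\tr(BG_0)<0$ and $\tr(h\T BhG)\ge0$ for all $G\in\mathcal C\cap\mathcal S^\perp$. By conic duality, $h\T Bh$ lies in the closure of $\mathcal C+\mathcal S$. This sum is closed: by (a) and compactness, the distance from $S\in\mathcal C$ to $\mathcal S$ is at least a fixed positive multiple of $\|S\|$.

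Thus $h\T Bh-S\in\mathcal S$ for some $S\in\mathcal C$. By (c) and the surjectivity of $h$, we have $S=h\T S'h$ with $S'$ positive semidefinite. By (b), $B-S'\in\mathcal S'$. Hence $\tr(BG_0)=\tr(S'G_0)\ge0$, a contradiction. The claim follows.

Choose $G_i'\in\mathcal C\cap\mathcal S^\perp$ with $G_i=hG_i'h\T\to G_0$. By polar decomposition, the components of the given configuration are the columns of $JG_0^{1/2}$, for an isometry $J$ into $\HH$. Let $\theta_i$ be the tuple of columns of $JG_i^{1/2}$. It has Gram matrix $G_i$ and converges to the given tuple.

Choose a tuple $\omega_i$ with Gram matrix $G_i'$. Then $h\omega_i$ and $\theta_i$ have the same Gram matrix. After applying an orthogonal operator of $\HH$ to $\omega_i$, we have $h\omega_i=\theta_i$. For large $i$, the tuple $\omega_i$ is the required configuration.\qedhere
\end{enumerate}
\end{proof}

\subsection{The identities of Hilbert spaces}

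\begin{theorem}\label{the:main}
Let $t$ be a term of length $\ell$ and let $N\ge6\ell+12$.
\begin{enumerate}
\item The term $t$ vanishes in all Hilbert spaces iff it is $N$-null.
\item The term $t$ vanishes in all finite-dimensional Hilbert spaces iff it is modularly $N$-null.
\end{enumerate}
\end{theorem}

\begin{proof}
The \emph{if} parts were shown in Section~\ref{sec:exH}. For the converse, assume that the value $t^M$ of $t$ at the generators of $M$ is not $0$. It is enough to find a counterexample in a real Hilbert space, since complexification embeds its ortholattice in that of a complex one.

The element $t^M$ is independent and is fixed by the orthogonal group. By F3, $|t|=t^M\sqcap\K^1$. If this were $0$, then $t^M$ would meet every coordinate axis in $0$, and F2 would give $t^M=0$. So $|t|\ne0$.

Take the data of Lemma~\ref{lem:desc}. Then $e_t\ne0$. We use configurations whose entries are labelled by subterms, and write $(a,\xi)$ for $(x_a,\xi)$. By Lemma~\ref{lem:conf}, item~1, and rescaling, we can start from a single entry $(t,\xi_0)$ with $\|e_t\xi_0\|>\|e_t\|$.

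\emph{Item 1.} At each step $i=1,2,\dots$ we visit one position of the list, following a schedule in which every position is visited infinitely often. Nothing is done if the position does not exist yet, or if its label is a variable or a complemented variable. Otherwise let $(c,\xi)$ be the entry visited.
\begin{itemize}
\item If $c=a\sqcap b$, append $(a,p_a\xi)$ and $(b,p_b\xi)$, by Lemma~\ref{lem:conf}, item~2.
\item If $c=a\sqcup b$, first append a copy of $(c,\xi)$. Use Lemma~\ref{lem:conf}, item~3, with $\varepsilon=2^{-i}$, to replace the copy by $(x_a\oplus x_b,\eta)$. Append $(a,\pi_0\eta)$ and $(b,\pi_1\eta)$, and delete $(x_a\oplus x_b,\eta)$. We have
\[
\|e_a\pi_0\eta+e_b\pi_1\eta-e_c\xi\|=\|e_c(g\eta-\xi)\|\le2^{-i}\|e_c\| .
\]
\end{itemize}
After step $i$, each vector present moves by at most $2^{-i}$ in total. So every entry converges, and the limit entries still satisfy the equations of a configuration. Let $X_a$ be the closed span of the vectors $e_a\xi$, for all limit entries $(a,\xi)$. The vector $\xi_0$ moves by at most $1$, so $X_t\ne0$.

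Let $(c,\xi)$ be a limit entry whose position was treated at step $i$. If $c=a\sqcap b$, then $e_c\xi$ is within $O(2^{-i})$ of $X_a$ and of $X_b$. If $c=a\sqcup b$, it is within $O(2^{-i})$ of $X_a+X_b$. The constants depend only on the finitely many matrices of Lemma~\ref{lem:desc}. Since $i$ can be arbitrarily large,
\begin{equation}\label{eq:incl}
X_{a\sqcap b}\subseteq X_a\cap X_b,\qquad X_{a\sqcup b}\subseteq\overline{X_a+X_b}.
\end{equation}

Let $a$ be an occurrence of $\sigma$ and $b$ an occurrence of $\sigma^\perp$. Then $e_ax_a\perp e_bx_b$, so $e_b\T e_a\in\Rel(x_a,x_b)$, and therefore $X_a\perp X_b$. Assign to $\sigma$ the closed span of the $X_a$, over all its uncomplemented occurrences $a$. For each leaf $a$ of $t$, the value of $a$ then contains $X_a$. By~(\ref{eq:incl}) and induction the same holds for every subterm. The value of $t$ contains $X_t$, so it is not $0$.

\emph{Item 2.} Now $g=1$ at every join. From an entry $(a\sqcup b,\xi)$ we may append $(a,\pi_0\xi)$ and $(b,\pi_1\xi)$ directly, by Lemma~\ref{lem:conf}, item~2. One descent through $t$ gives spaces $X_a$ that satisfy~(\ref{eq:incl}), and no vector moves. All of them lie in the finite-dimensional span of the components of $\xi_0$. We conclude as before inside that span.
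\end{proof}

\begin{corollary}\label{cor:rings}\leavevmode
\begin{enumerate}
\item Let $A$ be a unital real $*$-algebra all of whose matrix rings are Rickart $*$-rings. Its projections satisfy every ortholattice identity of Hilbert spaces. This applies to all Rickart C$^*$-algebras, and in particular to AW$^*$-algebras.
\item Let $A$ be a unital $*$-regular real algebra in which $\sum_ia_i^*a_i=0$ implies that all $a_i$ are $0$. Its projections satisfy every ortholattice identity common to all finite-dimensional Hilbert spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Section~\ref{sec:exR} and Theorem~\ref{the:main}. For item~1, the matrix rings over a Rickart C$^*$-algebra are Rickart C$^*$-algebras~\cite{AG}. For item~2, the matrix rings over $A$ are regular and their involution is proper. They are therefore $*$-regular, and so are Rickart $*$-rings with modular projection lattices~\cite{Ber}.
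\end{proof}

For \emph{finite} Rickart C$^*$-algebras, the stronger conclusion of item~2 is due to Herrmann and Semenova~\cite{HS}. Herrmann~\cite[Section~5]{HerNote} asks whether that conclusion holds for all $*$-regular complex algebras. Item~2 gives a positive answer under the stated condition on the involution.

\subsection{The size of the ancilla}

\begin{theorem}\label{the:lower}
For every $N\ge1$ there is a term of length at most $72N+18$ that vanishes in all Hilbert spaces but is not modularly $N$-null, and hence is not $N$-null.
\end{theorem}

\begin{proof}
Put $a\to b=a^\perp\sqcup(a\sqcap b)$. For subspaces, this is the set of vectors whose projection on $a$ lies in $b$. With indices modulo $p$, let
\[
\gamma=(\sigma_1\to\sigma_2)\sqcap\dots\sqcap(\sigma_p\to\sigma_1),\qquad
\delta=\sigma_p\to\sigma_{p-1},\qquad
t_p=\delta^\perp\sqcap(\gamma\sqcup\delta).
\]
The term $t_p$ has length $3p+6$. The equation $t_p=0$ says that $\gamma\le\delta$, which is a form of Godowski's identity~\cite{God}. To check it in a Hilbert space, let $\xi\in\gamma$ and let $\xi_i$ be its projection on $\sigma_i$. Since $\xi_i\in\sigma_{i+1}$,
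\[
\|\xi-\xi_i\|^2=\|\xi-\xi_{i+1}\|^2+\|\xi_{i+1}-\xi_i\|^2 .
\]
Summing over $i$ shows that all $\xi_i$ are equal, so $\xi\in\delta$.

Let $s$ be a power of $2$ with $3N\le s<6N$. Let $F_0$ be the rational function field $\RR(X_1,\dots,X_s)$, extended by an element $X_0$ with $X_0^2=-\sum_{j=1}^sX_j^2$. By Pfister's theorem~\cite{Pfi}, $-1$ is not a sum of fewer than $s$ squares in $F_0$. So a sum of $s$ squares is zero only if all its terms are. By comparing leading coefficients, the same holds in the Laurent series field $F=F_0((\epsilon))$. Section~\ref{sec:exF} therefore applies to $F^3$, and it is enough to refute $t_p=0$ in $L(F^3)$.

Put $\nu_j=\epsilon X_j$ for $1\le j\le s$. The series
\[
\prod_{j=1}^s(1+\nu_j^2)^{-1}-1=\epsilon^2X_0^2\bigl(1+O(\epsilon^2)\bigr)
\]
is the square of some $\nu_0\ne0$ in $F$. Thus $\prod_{j=0}^s(1+\nu_j^2)=1$.

Let $q=2s+2$, and let $\lambda_0,\dots,\lambda_{q-1}$ be the sequence $\nu_0,-\nu_0,\dots,\nu_s,-\nu_s$. Let $J$ be the map $(a,b)\mapsto(-b,a)$ of $F^2$. Define $u_0=(1,0)$ and $u_{i+1}=(1+\lambda_iJ)u_i$. Since $(1+\nu J)(1-\nu J)=1+\nu^2$, we have $u_q=u_0$.

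In $F^3$, let $L_i$ be the line spanned by $(1,u_i)$, and let $P_i$ be spanned by $L_i$ and $(0,Ju_i)$. Then $L_{i+1}\subseteq P_i$. The vector $(0,Ju_i)$ is orthogonal to $L_i$ and to $\xi=(1,0,0)$. So the projection of $\xi$ on $P_i$ is a nonzero vector of $L_i$.

Take $p=2q$ and assign to $\sigma_1,\dots,\sigma_p$ the subspaces
\[
L_q,\ P_{q-1},\ L_{q-1},\ \dots,\ L_1,\ P_0 .
\]
As $L_q=L_0$, we have $\xi\in\gamma$. As $L_0\ne L_1$, the vector $\xi$ is not in $\delta=P_0\to L_1$. So $t_p\ne0$. The length of $t_p$ is $12s+18\le72N+18$.
\end{proof}

\section{Language and interpretation}\label{sec:lang}

\subsection{Propositions and sequents}
We use the restricted language of~\cite{Leh}. Propositions are built from atoms and negated atoms by $\wedge$ and $\vee$. Negation is extended to all propositions by
\[
\neg\neg\alpha=\alpha,\qquad\neg(\alpha\wedge\beta)=\neg\beta\vee\neg\alpha,\qquad\neg(\alpha\vee\beta)=\neg\beta\wedge\neg\alpha .
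\]
A sequent has the form $\Gamma\vdash$, where $\Gamma$ is a finite sequence of propositions. Two-sided sequents reduce to this form~\cite[Section~4]{Leh}.

There are two kinds of atoms. The \emph{system atoms} are the variables $\sigma$. The \emph{ancilla atoms} are the symbols $[u]$, for nonzero $u\in\K^N$, read as ``the ancilla is found in state $u$''. A \emph{system sequent} is a nonempty sequent without ancilla atoms.

\subsection{Interpretation}
An assignment $v$ of elements of an orthomodular lattice to the atoms is extended by $v(\neg\alpha)=v(\alpha)^\perp$ and $v(\alpha\wedge\beta)=\varphi_{v(\beta)}(v(\alpha))$. This gives $v(\alpha\vee\beta)=v(\alpha)\sqcup(v(\alpha)^\perp\sqcap v(\beta))$. The value of a sequence is
\[
v(\alpha_1,\dots,\alpha_k)=\varphi_{v(\alpha_k)}\cdots\varphi_{v(\alpha_1)}(1),
\]
and $\Gamma\vdash$ \emph{holds} if $v(\Gamma)=0$. In a Hilbert space this means that the product of the projections is zero. A system sequent is \emph{valid} in a Hilbert space if it holds under every assignment of closed subspaces.

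Meet and join are defined by the propositions
\[
\alpha\sqcap\beta=(\neg\beta\vee\alpha)\wedge\beta,\qquad\alpha\sqcup\beta=\neg(\neg\alpha\sqcap\neg\beta).
\]
A system sequent $\Gamma\vdash$ \emph{expresses} the term $t$ if $\Gamma$ and $t$ have the same value under every assignment in every orthomodular lattice. Unfolding the Sasaki projections shows that every system sequent expresses a term. Conversely, the two definitions above show that every term is expressed by a system sequent.

\section{Deduction rules}\label{sec:rules}

\subsection{A sound deductive system}
The system $\mathcal R_N$ contains the first nine rules of~\cite{Leh}. In R6, $\rho$ is an atom of either kind.
\begin{gather*}
\text{R1}\ \frac{\Gamma,\alpha,\Delta\vdash\qquad\Gamma,\neg\alpha,\Delta\vdash}{\Gamma,\Delta\vdash}
\qquad
\text{R2}\ \frac{\alpha,\beta\vdash}{\beta,\alpha\vdash}
\qquad
\text{R3}\ \frac{\Gamma\vdash}{\alpha,\Gamma\vdash}\\[1.5ex]
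\text{R4}\ \frac{\Gamma\vdash}{\Gamma,\alpha\vdash}
\qquad
\text{R5}\ \frac{\Gamma,\Delta\vdash\qquad\Gamma,\alpha\vdash}{\Gamma,\neg\alpha,\Delta\vdash}
\qquad
\text{R6}\ \frac{}{\rho,\neg\rho\vdash}\\[1.5ex]
\text{R7}\ \frac{\alpha,\beta,\Delta\vdash}{\alpha\wedge\beta,\Delta\vdash}
\qquad
\text{R8}\ \frac{\Gamma,\alpha,\beta\vdash}{\Gamma,\beta\wedge\alpha\vdash}
\qquad
\text{R9}\ \frac{}{\alpha,\beta,\neg(\alpha\wedge\beta)\vdash}
\end{gather*}
By F1, each of them is sound for every assignment in every orthomodular lattice. For R1 use $x\le\varphi_b(x)\sqcup\varphi_{b^\perp}(x)$ and preservation of joins. For R5, note that $\varphi_b(x)=0$ implies $\varphi_{b^\perp}(x)=x$. For R8, note that $\varphi_a(x)\perp b$ iff $x\perp\varphi_a(b)$. The others are immediate.

We omit the tenth rule of~\cite{Leh}, which infers $\Gamma,\alpha\vee\beta,\Delta\vdash$ from $\Gamma,\alpha,\Delta\vdash$ and $\Gamma,\neg\alpha,\beta,\Delta\vdash$. It is unsound in $\RR^3$. Let $\Gamma$, $\alpha$ and $\Delta$ be the lines spanned by $(1,1,0)$, $(0,0,1)$ and $(1,-1,-1)$, and let $\beta$ be spanned by $(1,0,0)$ and $(0,1,1)$. The first premise holds because $\Gamma\perp\alpha$. The second holds because $\Gamma\le\neg\alpha$ and the projection of $(1,1,0)$ on $\beta$ is $(1,\frac12,\frac12)$, which is orthogonal to $\Delta$. But the projection of $(1,1,0)$ on $\alpha\vee\beta$ is $(1,0,0)$, which is not. With $\Delta$ empty the rule is sound in all orthomodular lattices, and Lemma~\ref{lem:lind} below shows that it then adds nothing.

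The four new rules of $\mathcal R_N$ involve no binary connective.
\[
\begin{array}{lcl}
\text{A1 \bf Orthogonality}&\dfrac{}{[u],[w]\vdash}&u\perp w\\[3ex]
\text{A2 \bf Basis}&\dfrac{}{\neg[u_1],\dots,\neg[u_N]\vdash}&(u_i)\text{ an orthogonal basis}\\[3ex]
\text{A3 \bf Superposition}&\dfrac{\Gamma,[u]\vdash\qquad\Gamma,[u']\vdash}{\Gamma,[w]\vdash}&w\in\K u+\K u'\\[3ex]
\text{A4 \bf Independence}&\dfrac{}{\sigma,[u],\neg\sigma\vdash}&\sigma\text{ a system atom}
\end{array}
\]
Their side conditions are decidable. Consider a lattice with an $N$-ancilla, and an assignment that sends $[u]$ to $[\K u]$ and system atoms to independent elements. Then A1 and A2 hold because they hold in $L(\K^N)$. Rule A3 is sound because $[\K w]\le[\K u]\sqcup[\K u']$, and A4 holds by F2.

The system $\mathcal R_N^{\rm mod}$ has in addition the axiom
\[
\text{\bf Modularity}\qquad
\frac{}{((\alpha\sqcap\gamma)\sqcup\beta)\sqcap\gamma,\ \neg\bigl((\alpha\sqcap\gamma)\sqcup(\beta\sqcap\gamma)\bigr)\vdash}
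\]
for all propositions, including those with ancilla atoms. It holds in modular ortholattices. Together with Section~\ref{sec:exH}, these remarks prove soundness.

\begin{theorem}\label{the:sound}
A system sequent derivable in $\mathcal R_N$ is valid in all Hilbert spaces. One derivable in $\mathcal R_N^{\rm mod}$ is valid in all finite-dimensional Hilbert spaces.
\end{theorem}

\subsection{The lattice of propositions}
Fix one of the systems $\mathcal R_N$ and $\mathcal R_N^{\rm mod}$. In this subsection $\Gamma\vdash$ means that the sequent is derivable. Write $\alpha\le\beta$ for $\alpha,\neg\beta\vdash$. The way meets are recovered from projections below is in the spirit of Finch~\cite{Fin}.

\begin{lemma}\label{lem:lind}\leavevmode
\begin{enumerate}
\item The relation $\le$ is a preorder. Its quotient $L$ is an orthomodular lattice, in which $\neg$ is the complement and $\wedge$ is the Sasaki projection.
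\item A sequent is derivable iff it holds in $L$ when each atom is assigned its own class.
\item The lattice $L$ has an $N$-ancilla for which the system atoms are independent. For $\mathcal R_N^{\rm mod}$ it is modular.
\end{enumerate}
\end{lemma}

\begin{proof}
We first collect three derived rules. For every $\alpha$ we have $\alpha,\neg\alpha\vdash$: use R6 for atoms, R9 and R7 for conjunctions, and R2 for the negations of these. By R3, R4 and R1,
\begin{equation}\label{eq:chain}
\Gamma,\neg\beta\vdash\quad\text{and}\quad\beta,\Delta\vdash\quad\text{imply}\quad\Gamma,\Delta\vdash .
\end{equation}
By R7 in one direction, and by R9 and~(\ref{eq:chain}) in the other,
\begin{equation}\label{eq:and}
\alpha,\beta,\Delta\vdash\quad\text{iff}\quad\alpha\wedge\beta,\Delta\vdash .
\end{equation}
\begin{enumerate}
\item The first two derived rules show that $\le$ is a preorder. By R2, $\neg$ is an order-reversing involution. We have $\sigma\wedge\neg\sigma\vdash$. By R4 and~(\ref{eq:chain}), the propositions $\alpha$ with $\alpha\vdash$ form the least class $0$. If $\alpha\le\neg\alpha$, then R1 applied to $\alpha,\alpha\vdash$ and $\alpha,\neg\alpha\vdash$ gives $\alpha\vdash$. So $0$ is the only common lower bound of an element and its complement.

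Fix $\beta$, with class $b$, and let $f(\alpha)=\alpha\wedge\beta$. By~(\ref{eq:and}), R8 and R2, $f(\alpha)\perp\gamma$ implies $f(\gamma)\perp\alpha$. Hence $f$ induces a monotone map on $L$, with $f(x)\perp y$ iff $x\perp f(y)$. By R3 and R7, $f(x)\le b$. If $\alpha\le\beta$, then R5 and R1 show that $\alpha,\beta,\gamma\vdash$ iff $\alpha,\gamma\vdash$. So $f(x)=x$ for $x\le b$.

Let $a\in L$ and $c=f(a)$. For $x\le b$ we have $x\perp c$ iff $x\perp a$. The element $f(c^\perp)$ is below $b$, and it is orthogonal to $c$ because $f(c)=c$. Every $x$ below both $b$ and $c^\perp$ satisfies $x=f(x)\le f(c^\perp)$. Therefore
\[
f(c^\perp)=b\sqcap c^\perp=b\sqcap a^\perp .
\]
All meets exist, so $L$ is an ortholattice.

Suppose $a\le b$ and $b\sqcap a^\perp=0$. Then $c=a$ and $f(a^\perp)=0$. So $a^\perp$ is orthogonal to $f(b)=b$, and $a=b$. This is orthomodularity. For general $a$ it gives $c=b\sqcap(b\sqcap c^\perp)^\perp=b\sqcap(b\sqcap a^\perp)^\perp=\varphi_b(a)$.

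\item By item~1, the value of each proposition is its class. By~(\ref{eq:and}), a nonempty sequent is derivable iff its left-associated conjunction has class $0$. By R1 and R4, the empty sequent is derivable iff $1=0$ in $L$.

\item Define $[E]$ as the join of the classes of the $[u]$, with $u$ ranging over a basis of $E$. Rule A3 gives $[w]\le[u]\sqcup[u']$ for nonzero $w\in\K u+\K u'$. By induction, $[w]\le[E]$ for every nonzero $w\in E$. So $[E]$ does not depend on the basis, and $E\mapsto[E]$ preserves finite joins.

By A1, $[E]\perp[E^\perp]$. By A1, A2 and F2, $[\K^N]=1$. Orthomodularity now gives $[E^\perp]=[E]^\perp$. By A4 and F2 each system atom commutes with every $[u]$, and by F3 with every $[E]$. Finally, the {\bf Modularity} axiom is the modular law for $L$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Completeness}

\begin{theorem}[Completeness]\label{the:complete}
Let $\Gamma\vdash$ be a system sequent that expresses a term of length $\ell$, and let $N\ge6\ell+12$.
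\begin{enumerate}
\item The sequent is valid in all Hilbert spaces iff it is derivable in $\mathcal R_N$.
\item It is valid in all finite-dimensional Hilbert spaces iff it is derivable in $\mathcal R_N^{\rm mod}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness is Theorem~\ref{the:sound}. If the sequent is valid, then by Theorem~\ref{the:main} the term it expresses is $N$-null, or modularly $N$-null in the second case. By Lemma~\ref{lem:lind}, item~3, the sequent holds in $L$. By item~2 of that lemma it is derivable.
\end{proof}

By Theorem~\ref{the:lower} and the soundness of the rules in lattices with an ancilla, no sublinear function of $\ell$ can replace $6\ell+12$ in either item. In particular, no single $\mathcal R_N$ proves all valid system sequents, and neither do the rules R1--R9 alone.

\section{Future research}\label{sec:future}
Several questions remain.
\begin{itemize}
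\item The completeness proof uses the cut rule R1. Can one restrict the cut formulas, or bound the size of derivations in terms of $\ell$?
\item The proof uses the fact that $\K$ is real closed. Does completeness survive if the ancilla states must have rational coordinates?
\item No fixed ancilla of finite dimension suffices. Would one ancilla of infinite dimension, described by finitely many atoms and axioms, be enough?
\item Which orthomodular lattices embed, for every $N$, as independent elements of a lattice with an $N$-ancilla? By Theorem~\ref{the:main} and Section~\ref{sec:exH}, they generate the same variety as the lattices of Hilbert spaces.
\end{itemize}

\end{document}
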